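\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vP}{\mathsf{P}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\vN}{\mathsf{N}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vW}{\mathsf{W}}
\newcommand{\vT}{\mathsf{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The five vertex model on an arbitrary domain}
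\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the partition function of the inhomogeneous asymmetric five vertex model on any simply connected domain, with any boundary condition, is a determinant whose size is the number of paths. It is a Lindstr\"om--Gessel--Viennot determinant for a planar network built from a single configuration. We also give formulae for domains with holes, for the torus and for multipoint height distributions. If the number of holes is unbounded, the partition function is $\#$P-hard to compute.
\end{abstract}

\section{Introduction}

In the five vertex model, vertex-disjoint up-right paths on $\Zbb^2$ receive a weight $r$ for each turn. At $r=1$ this is the honeycomb dimer model, whose partition function on every simply connected domain is a determinant \cite{Kas,Lin,GV}. For $r\ne1$ the weights violate the free fermion condition. The free energy and limit shapes have been found by Bethe ansatz \cite{dGKW,KP}, but determinants for finite systems have been obtained only in special geometries.

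In enumerative combinatorics the homogeneous model appears as the problem of counting non-intersecting paths by turns. There are determinants for unconstrained paths with suitably ordered endpoints \cite{Abh,Kra}, and for paths bounded on one side by a staircase \cite{KPr,KR}. For two-sided ladders a closely related count has been expressed as a multiple sum \cite{Gho}.

The model is also connected to Grothendieck polynomials and to the totally asymmetric exclusion process (TASEP) \cite{MS}. Related determinants in these settings include flagged Jacobi--Trudi formulae \cite{HJKSS}, and Sch\"utz's formula \cite{Sch} with its space-time extension \cite{PPS}. Dieker and Warren \cite{DW} explained determinants of Sch\"utz type by an intertwining with non-colliding walks. Multi-time distributions for TASEP and last passage percolation are contour integrals of Fredholm determinants \cite{JR,Liu}.

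For the inhomogeneous model on a rectangle with scalar product boundary conditions, determinants are given in \cite{Bog,BP}, and boundary correlation functions in \cite{CMMOP}. The work closest to ours is that of de Gier, Kenyon, Wheeler and Zhou \cite{dGKWZ}. Using the Yang--Baxter equation and an orthogonality relation, they obtain a determinant for a rectangle with arbitrary boundary conditions at the bottom and top and with empty left and right sides. They note that the usual lattice path method does not apply.

In this paper we show that the lattice path method does apply, for every $r$, once the lattice is replaced by a network that depends on a reference configuration. This gives a determinant for \emph{every} simply connected domain and \emph{every} boundary condition, with the inhomogeneous weights of \cite{dGKWZ}: see Theorem~\ref{thm:main}. On a rectangle we recover their contour integrals and extend them to paths crossing all four sides. Further results cover domains with holes, joint distributions of heights, and the torus. Theorem~\ref{thm:complexity} shows that a restriction on the topology is needed unless $\mathrm{FP}=\#\mathrm{P}$.

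The proof uses two standard tools from dimer theory: height functions and flips \cite{Thu}, and the urban renewal move \cite{Pro}. The new point is that a flip of the reference configuration acts on the network as an urban renewal.

\section{The model}

A \emph{domain} $\Omega$ is a finite subgraph of $\Zbb^2$, with edges directed up and to the right. A \emph{cell} is a unit square whose four sides are edges of $\Omega$, and a \emph{hole} is any other bounded face. We call $\Omega$ \emph{simply connected} if it has no holes.

A half-edge at a vertex of $\Omega$ that is not part of an edge of $\Omega$ is a \emph{leg}. A \emph{boundary condition} is a choice of $k$ incoming and $k$ outgoing legs. We draw each chosen leg as a short edge ending in a new vertex of degree one, a \emph{source} or a \emph{sink}, and erase the other legs. These additions do not count as vertices or edges of $\Omega$. A \emph{configuration} is a set of $k$ vertex-disjoint directed paths from the sources to the sinks.

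Fix $\Delta\neq0$, a parameter $a_x$ for each column and a parameter $b_y$ for each row, with $a_xb_y\ne1$. The weight of the vertex $p=(x,y)$ is
\begin{equation}\label{eq:weights}
\begin{array}{c|c|c|c}
\text{empty}&\text{straight}&\text{up, then right}&\text{right, then up}\\ \hline
1&c_p&a_xc_p&b_yc_p
\end{array}
\qquad\text{where}\quad c_p=\frac{\Delta}{1-a_xb_y}.
\end{equation}
The weight $w(C)$ of a configuration is the product of its vertex weights, and the partition function is $Z(\Omega)=\sum_Cw(C)$.

This is the model of \cite{dGKWZ}, with
\begin{equation}\label{eq:dictionary}
a_x=r^2/u_x,\qquad b_y=v_y,\qquad \Delta=1-r^2 .
\end{equation}
Indeed, the normalised weights there are $\alpha^{-2}c_p$ for a vertical line, $c_p$ for a horizontal line and $\alpha^{-1}\sqrt{a_xb_y}\,c_p$ for a turn. They differ from \eqref{eq:weights} by $\alpha^{-1}$ per occupied vertical half-edge and by $\gamma_{\rm out}/\gamma_{\rm in}$, where $\gamma=\sqrt{a_x}$ on vertical edges and $\gamma=\sqrt{b_y}$ on horizontal edges. The product of these factors depends only on the boundary condition.

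A \emph{hook} is a directed path $q\to m\to p$ with one horizontal and one vertical step, where $m,p\in\Omega$ and $q$ may be a source. A domain with boundary condition is \emph{regular} if, for each vertex $p$ entered by two edges of $\Omega$, every hook ending at $p$ runs along two sides of a cell. Rectangles are always regular. So are induced subgraphs of $\Zbb^2$, unless a source sits in a re-entrant corner of the south-west boundary.

Regularity can always be arranged. The \emph{refinement} $\widehat\Omega\subset(\frac12\Zbb)^2$ is obtained by halving every edge and cutting every cell into four, keeping the sources and sinks. On the new columns and rows we put $a_x=0$ and $b_y=0$. By Lemma~\ref{lem:refine} it is regular.

Now let $\Omega$ be regular and fix a configuration $C$. (If there is none then $Z(\Omega)=0$.) Number the sources $s_i$ and sinks $t_i$ so that $C$ joins $s_i$ to $t_i$. The \emph{network} $\Omega_C$ consists of $\Omega$, its chosen legs, and one \emph{diagonal} edge $q\to p$ for each pair $(q,p)$ such that some hook runs from $q$ to $p$ and $p$ is not on $C$. Edges into sinks have weight $1$. An edge into $p=(x,y)\in\Omega$ has weight
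\begin{equation}\label{eq:network}
c_p\times\begin{cases}
a_x&\text{if it is vertical and $C$ leaves $p$ horizontally},\\
b_y&\text{if it is horizontal and $C$ leaves $p$ vertically},\\
-\Delta&\text{if it is diagonal},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
The weight of a path in $\Omega_C$ is the product of its edge weights.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a simply connected domain with an arbitrary boundary condition, and let $C$ be any configuration. If $\Omega$ is regular, then
\begin{equation}\label{eq:main}
Z(\Omega)=\det(Q_{i,j})_{1\le i,j\le k},
\end{equation}
where $Q_{i,j}$ is the total weight of the directed paths from $s_j$ to $t_i$ in $\Omega_C$. In general $Z(\Omega)=\Delta^{-e}\det(\widehat Q_{i,j})_{1\le i,j\le k}$, where $\widehat Q$ is the same matrix for $\widehat\Omega$ and $e$ is the number of edges of $\Omega$ used by $C$.
\end{theorem}

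The homogeneous model is the case $a_x=b_y=r$, $\Delta=1-r^2$, in which $c_p=1$.

\begin{corollary}\label{cor:hom}
On a regular simply connected domain, the partition function with weight $r$ per turn is given by \eqref{eq:main} with the following edge weights. Diagonals have weight $r^2-1$. A lattice edge into $p$ has weight $r$ if $C$ leaves $p$ at a right angle to it, and weight $1$ otherwise.
\end{corollary}

As $r\to1$ this becomes the classical formula. For an example with general $r$, take four columns and three rows, with paths entering at the bottom in columns $1,2$ and leaving at the top in columns $3,4$. Let $C$ be the configuration that avoids $(2,2)$ and $(3,2)$. Then
\[
\det Q=\det\begin{pmatrix}1+4r^2+r^4&r+2r^3\\ 3r+6r^3+r^5&3r^2+3r^4\end{pmatrix}=3r^4+2r^6+r^8,
\]
which counts the six configurations by their turns.

\subsection{Holes and height distributions}

By regularity, two hooks that end at the same vertex bound a cell. So each unit square contains at most one diagonal, and $\Omega_C$ is a plane graph. Its faces are of three kinds:
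\begin{itemize}
\item \emph{whole cells}, which are the cells whose north-east corner is on $C$;
\item \emph{triangles}, each bounded by a hook and its diagonal;
\item what remains of the holes and of the outer face after triangles are cut off.
\end{itemize}
We call faces of the first two kinds \emph{tiles}, and keep the names ``hole'' and ``outer face'' for the third kind.

A \emph{family} is a set $D$ of $k$ vertex-disjoint directed paths in $\Omega_C$ from the sources to the sinks. Since $D-C$ is a divergence-free flow, there is a unique integer function $\delta_D$ on the faces that vanishes on the outer face and satisfies
\begin{equation}\label{eq:height}
\delta_D(\text{right of }e)-\delta_D(\text{left of }e)=\one_{e\in D}-\one_{e\in C}
\end{equation}
for each edge $e$. This is the \emph{height} of $D$ relative to $C$. Configurations are the families without diagonals, and their heights are constant on the faces of $\Omega$. A family is \emph{admissible} if $\delta_D$ vanishes on all holes. The admissible configurations form the \emph{class} of $C$, and the classes partition the set of configurations.

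Given marked faces $f_1,\dots,f_m$ of $\Omega_C$, join the outer face to each $f_l$ by a simple path in the dual graph. Multiply the weight of an edge by $\theta_l$ if this path crosses it from left to right, and by $\theta_l^{-1}$ if it crosses from right to left. Let $\DD_C(\theta)$ be the determinant in \eqref{eq:main} with these weights, divided by the monomial in $\theta$ that $C$ itself acquires.

\begin{theorem}\label{thm:holes}
Let $\Omega$ be any regular domain and $C$ a configuration, and mark all the holes. The total weight of the class of $C$ is the constant term of $\DD_C(\theta)$.
\end{theorem}

Refining if necessary and summing over classes gives $Z(\Omega)$ for every domain. This includes all edge correlation functions, because prescribing the state of $m$ edges amounts to cutting them into legs, which creates at most $m$ holes.

A cell is \emph{raisable} for $C$ if its bottom and right sides are in $C$ and its north-west corner is not on $C$. It is \emph{lowerable} if its left and top sides are in $C$ and its south-east corner is not on $C$. Write $\RR(C)$ and $\LL(C)$ for the sets of these cells, all of which are whole. Moving the path across a cell $f$ in either set is a \emph{flip}. It gives a configuration $C^f$, of height $\one_f$ or $-\one_f$ respectively.

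\begin{theorem}\label{thm:heights}
Let $\Omega$ be regular and simply connected, and let $h$ be the height relative to some fixed configuration. Given cells $f_l$ and integers $n_l$, let $\mathcal E$ be the set of configurations with $h(f_l)\ge n_l$ for $l=1,\dots,m$. Suppose that $\mathcal E\neq\emptyset$, and let $C\in\mathcal E$ minimise the sum of $h$ over all cells. Then $\LL(C)\subseteq\{f_1,\dots,f_m\}$, and with the cells of $\LL(C)$ marked,
\begin{equation}\label{eq:multipoint}
\sum_{C'\in\mathcal E}w(C')=\oint\cdots\oint\DD_C(\theta)\prod_{f\in\LL(C)}\frac{\dd\theta_f}{2\pi\ii\,(\theta_f-1)},
\end{equation}
where the contours are the circles $|\theta_f|=2$.
\end{theorem}

Formula \eqref{eq:multipoint} has the same shape as the multi-time formulae of \cite{JR,Liu}.

At $r=1$, Kasteleyn's theorem gives a single determinant however many holes there are. Our last statement shows that for $r\ne1$ no efficiently computable formula does so, unless $\mathrm{FP}=\#\mathrm P$.

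\begin{theorem}\label{thm:complexity}
\textup{(i)} For fixed $g$ and rational parameters, $Z(\Omega)$ can be computed in polynomial time on domains with at most $g$ holes.

\textup{(ii)} For each rational $r>0$ with $r\ne1$, computing the homogeneous partition function on arbitrary domains is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{theorem}

Theorems~\ref{thm:main}, \ref{thm:holes} and~\ref{thm:heights} are proved in Section~\ref{se:proof}. Section~\ref{se:special} treats the rectangle and the torus, and Appendix~\ref{se:complexity} proves Theorem~\ref{thm:complexity}.

\section{The partition function}\label{se:proof}

Until Lemma~\ref{lem:refine} we assume that $\Omega$ is regular. If a family $D$ joins each $s_j$ to $t_{\pi(j)}$, let $\wt(D)$ be $\sgn(\pi)$ times the product of its edge weights \eqref{eq:network}. The Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} states that in a finite acyclic network $\det Q=\sum_D\wt(D)$. With marked faces, \eqref{eq:height} therefore gives
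\begin{equation}\label{eq:LGV}
\DD_C(\theta)=\sum_D\wt(D)\prod_l\theta_l^{\delta_D(f_l)} .
\end{equation}
Comparing \eqref{eq:weights} with \eqref{eq:network} shows that $\wt(C)=w(C)$. For other configurations the two weights generally differ. We will show instead that suitable partial sums in the two models satisfy the same recursion.

\subsection{Heights and flips}

The edges entering a vertex $p$ are consecutive around $p$. Crossing all of them from left to right, from a face $g$ to a face $f$, and summing \eqref{eq:height}, we get
\begin{equation}\label{eq:vertex}
\delta_D(f)-\delta_D(g)=\one_{p\in D}-\one_{p\in C}.
\end{equation}

\begin{lemma}\label{lem:walk}
Let $D$ be an admissible family. If $\delta_D\le0$ on $\RR(C)$, then $\delta_D\le0$ everywhere. If $\delta_D\ge0$ on $\LL(C)$, then $\delta_D\ge0$ everywhere. If both conditions hold, then $D=C$.
\end{lemma}

\begin{proof}
Call a face positive if $\delta_D>0$ there. By admissibility every positive face is a tile. Starting from one, we reach a positive raisable cell by two walks.

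In the first walk we cross edges that are not in $C$, from their left to their right, for as long as possible. By \eqref{eq:height} we stay on positive faces. Each step either crosses a diagonal from the upper triangle of a unit square to the lower one, or moves to the next unit square to the right or below. Hence the walk stops. It cannot stop in an upper triangle, since diagonals are not in $C$. It cannot stop in a lower triangle, whose vertical side enters a vertex that is not on $C$. So it stops in a positive whole cell $f$ whose bottom and right sides are in $C$.

Suppose that $f$ is not raisable, so that its north-west corner $p$ is on $C$. The left and top sides of $f$ are not in $C$, because the paths are disjoint. Thus $C$ enters $p$ horizontally and leaves it vertically. Let $g$ be the face between these two edges, to the north-west of $p$. By \eqref{eq:vertex} we have $\delta_D(g)\ge\delta_D(f)$, so $g$ is a positive tile. It is not a triangle, since its vertical side enters a vertex on $C$. So $g$ is again a positive whole cell whose bottom and right sides are in $C$. The second walk repeats this step. It moves steadily north-west, so it stops, and it stops at a raisable cell.

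This proves the first claim. The second follows by reflection in the line $x=y$, which preserves the construction of the graph $\Omega_C$, changes the sign of heights, and exchanges $\RR$ and $\LL$. Finally, $\delta_D\equiv0$ implies $D=C$ by \eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $f\in\RR(C)$. Then
\begin{itemize}
\item[\textup{(a)}] $\RR(C)\setminus\{f\}\subseteq\RR(C^f)$ and $\LL(C^f)\setminus\LL(C)=\{f\}$;
\item[\textup{(b)}] if $g\in\LL(C)\setminus\LL(C^f)$, then $\delta_D(g)\ge\delta_D(f)-1$ for every family $D$ in $\Omega_C$.
\end{itemize}
\end{lemma}

\begin{proof}
The flip removes the bottom side, right side and south-east corner of $f$ from $C$. It adds the left side, top side and north-west corner. None of these has the same position in a different cell, which gives (a).

In (b), either the top or left side of $g$ has been removed, or its south-east corner has been added. In the first case $g$ and $f$ share an edge, and we use \eqref{eq:height}. In the second we use \eqref{eq:vertex} at their common corner.
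\end{proof}

\subsection{The exchange relation}

A flip does not change which source is joined to which sink, so we use the same numbering for $C$ and $C^f$. Heights of families in $\Omega_{C^f}$ are taken relative to $C^f$.

\begin{lemma}\label{lem:exchange}
Let $f\in\RR(C)$. Consider any condition on the values of a function at the holes and at the cells that are whole in both $\Omega_C$ and $\Omega_{C^f}$. The total weight of the families $D$ in $\Omega_C$ for which $\delta_D$ satisfies the condition equals the total weight of the families $D'$ in $\Omega_{C^f}$ for which $\delta_{D'}+\one_f$ satisfies it.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=1.5,font=\small]
\node (P) at (0,0) {$\vP$}; \node (E) at (1,0) {$\vE$}; \node (N) at (0,1) {$\vN$};
\node (T) at (1,1) {$\vT$}; \node (S) at (0,-1) {$\vS$}; \node (W) at (-1,0) {$\vW$};
\node at (.5,.5) {$f$};
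\draw[->] (S)--node[left]{$ac$}(P); \draw[->] (W)--node[below]{$c$}(P);
\draw[->,very thick] (P)--node[below]{$b$}(E); \draw[->] (P)--node[left]{$1$}(N);
\draw[->] (W)--node[above left]{$-\Delta$}(N);
\draw[->,very thick] (E)--(T); \draw[->] (N)--(T);
\begin{scope}[xshift=3.6cm]
\node (P2) at (0,0) {$\vP$}; \node (E2) at (1,0) {$\vE$}; \node (N2) at (0,1) {$\vN$};
\node (T2) at (1,1) {$\vT$}; \node (S2) at (0,-1) {$\vS$}; \node (W2) at (-1,0) {$\vW$};
\node at (.5,.5) {$f$};
\draw[->] (S2)--node[left]{$c$}(P2); \draw[->] (W2)--node[below]{$bc$}(P2);
\draw[->] (P2)--node[below]{$1$}(E2); \draw[->,very thick] (P2)--node[left]{$a$}(N2);
\draw[->] (S2)--node[below right]{$-\Delta$}(E2);
\draw[->] (E2)--(T2); \draw[->,very thick] (N2)--(T2);
\end{scope}
\end{tikzpicture}
\caption{The networks $\Omega_C$ (left) and $\Omega_{C^f}$ (right) near $f$. The factors $c_\vE$ and $c_\vN$ are omitted. The sides of $f$ used by the reference configuration are thick.}\label{fig:exchange}
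\end{figure}

\begin{proof}
Name the vertices as in Figure~\ref{fig:exchange}, with $\vP=(x,y)$, $a=a_x$, $b=b_y$ and $c=c_\vP$. Here $\vS$ and $\vW$ are the tails of the edges entering $\vP$. One of them may be a source. One may be absent, in which case its edges are omitted.

We first check that the networks differ only in the labelled edges. The flip changes the rule \eqref{eq:network}, and the presence of an incoming diagonal, only at $\vP$, $\vE$ and $\vN$. By regularity every hook ending at $\vN$ starts at $\vW$, and every hook ending at $\vE$ starts at $\vS$. So the diagonal $\vW\vN$ disappears and the diagonal $\vS\vE$ appears. A vertical edge into $\vE$ has weight $c_\vE$ in both networks, and a horizontal edge into $\vN$ has weight $c_\vN$ in both. No diagonal meets $\vP$, since $\vP$ and $\vT$ lie on both configurations.

Now fix the set of unlabelled edges used by a family. This determines which of $\vS,\vW$ send a path into the labelled part, and which of $\vE,\vN$ receive one from it. If there is no such path, the labelled part contributes $1$. Otherwise its total weight, without the factors $c_\vE$ and $c_\vN$, is
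\[
\begin{array}{c|ccccc}
&\vS\text{ to }\vE&\vS\text{ to }\vN&\vW\text{ to }\vE&\vW\text{ to }\vN&\text{two paths}\\ \hline
\Omega_C&abc&ac&bc&c-\Delta&-\Delta abc\\
\Omega_{C^f}&c-\Delta&ac&bc&abc&-\Delta abc
\end{array}
\]
The rows agree, because $c(1-ab)=\Delta$. In the last column both networks join $\vS$ to $\vE$ and $\vW$ to $\vN$, so the permutation $\pi$ is the same in every case.

Finally, let $D$ and $D'$ have the same unlabelled edges. The flow $D-D'$ is then a combination of the boundaries of the triangles $\vW\vP\vN$ and $\vS\vP\vE$. Hence $\delta_D=\delta_{D'}+\one_f$ outside these triangles, and in particular at all the faces that the condition involves.
\end{proof}

\subsection{A common recursion}

Let $G(C)$ be the sum of $w(C')$ over the configurations $C'$ in the class of $C$ with $\delta_{C'}\ge0$ everywhere. Let $F(C)$ be the sum of $\wt(D)$ over the admissible families in $\Omega_C$ with $\delta_D\ge0$ on $\LL(C)$.

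\begin{proposition}\label{prop:FG}
For every configuration $C$ we have $F(C)=G(C)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flip}(a), the cells of any $A\subseteq\RR(C)$ can be flipped in turn, giving a configuration $C^A$. We show that both $X=F$ and $X=G$ satisfy
\begin{equation}\label{eq:recursion}
\sum_{A\subseteq\RR(C)}(-1)^{|A|}X(C^A)=w(C).
\end{equation}
There are finitely many configurations, so the proposition then follows by downward induction on the sum of the heights of the cells.

The sum $G(C^A)$ consists of the terms of $G(C)$ with $\delta_{C'}\ge1$ on $A$. By inclusion--exclusion, the left side of \eqref{eq:recursion} consists of the terms with $\delta_{C'}\le0$ on $\RR(C)$. By Lemma~\ref{lem:walk} the only such term is $w(C)$.

Similarly, let $F(C,A)$ consist of the terms of $F(C)$ with $\delta_D\ge1$ on $A$. The same argument gives
\[
\sum_{A\subseteq\RR(C)}(-1)^{|A|}F(C,A)=\wt(C)=w(C).
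\]
It remains to prove that $F(C,A)=F(C^A)$. Take $f\in A$. By Lemma~\ref{lem:flip}(b), the conditions on $\LL(C)\setminus\LL(C^f)$ follow from $\delta_D(f)\ge1$ and can be dropped. The other conditions concern the holes and the cells of $A\cup(\LL(C)\cap\LL(C^f))$. These cells can be flipped in both $C$ and $C^f$, so they are whole in both networks. By Lemma~\ref{lem:exchange}, $F(C,A)$ is thus the total weight of the admissible families $D'$ in $\Omega_{C^f}$ with
\[
\delta_{D'}\ge0\ \text{ on }\ (\LL(C)\cap\LL(C^f))\cup\{f\}=\LL(C^f),\qquad \delta_{D'}\ge1\ \text{ on }\ A\setminus\{f\}.
\]
That is, $F(C,A)=F(C^f,A\setminus\{f\})$. Induction on $|A|$ gives $F(C,A)=F(C^A)$.
\end{proof}

\subsection{Proofs of the determinantal formulae}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
By \eqref{eq:LGV}, the constant term of $\DD_C$ is the total weight of the admissible families. A flip of $C$ changes neither this total, by Lemma~\ref{lem:exchange}, nor the class of $C$. After lowering $C$ as often as possible, we may assume that $\LL(C)=\emptyset$. The total is then $F(C)$. By Lemma~\ref{lem:walk} every configuration in the class has $\delta\ge0$, so the weight of the class is $G(C)$. Now apply Proposition~\ref{prop:FG}.
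\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heights}]
By minimality, lowering $C$ at any cell takes it out of $\mathcal E$. So every lowerable cell is some $f_l$ at which $C$ has height exactly $n_l$. Each $C'\in\mathcal E$ therefore has $\delta_{C'}\ge0$ on $\LL(C)$, and hence everywhere by Lemma~\ref{lem:walk}. Conversely, $\delta_{C'}\ge0$ implies $C'\in\mathcal E$. Thus the left side of \eqref{eq:multipoint} is $G(C)$. For $n\in\Zbb$ we have
\[
\oint_{|\theta|=2}\frac{\theta^n\,\dd\theta}{2\pi\ii\,(\theta-1)}=\one_{n\ge0},
\]
so by \eqref{eq:LGV} the right side is $F(C)$.
\end{proof}

\begin{lemma}\label{lem:refine}
For any domain and boundary condition, $\widehat\Omega$ is regular and has the same holes as $\Omega$. Moreover $Z(\widehat\Omega)=\Delta^eZ(\Omega)$, where $e$ is the number of edges of $\Omega$ in any configuration.
\end{lemma}

\begin{proof}
Only cells are cut, so the holes are unchanged. Let $p$ be entered by two edges of $\widehat\Omega$. If $p$ is a new vertex, then one of these edges lies inside an old cell, and the small square south-west of $p$ is a cell. If $p$ is an old vertex, then a hook ending at $p$ must start at the centre of an old cell, and again it runs along a small cell. So $\widehat\Omega$ is regular.

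A path that uses a vertical edge of a new column must turn right in that column before it reaches a sink. This has weight $0$, and the same holds for horizontal edges of new rows. The remaining configurations are those of $\Omega$, with an extra straight vertex of weight $\Delta$ on each occupied edge. The number $e$ is fixed by the boundary condition, since each edge of $\Omega$ increases $x+y$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Without holes there is a single class and no marked face, so \eqref{eq:main} is a case of Theorem~\ref{thm:holes}. The general statement follows from Lemma~\ref{lem:refine}.
\end{proof}

\begin{remark}\label{rem:sign}
Lemma~\ref{lem:exchange} preserves the permutation $\pi$ itself. Hence the weight of a class equals the total weight of the admissible families also when $\sgn(\pi)$ is omitted from $\wt$. Splitting each vertex into an entrance and an exit turns families into dimer covers of a planar bipartite graph. So the partition function in Corollary~\ref{cor:hom} is that of a planar dimer model, whose weights are positive for $r>1$.
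\end{remark}

\section{The rectangle and the torus}\label{se:special}

\subsection{Explicit evaluation on the rectangle}

Let $\Omega=\{1,\dots,N\}\times\{1,\dots,M\}$, with all $a_n,b_m\ne0$. Number the sources down the left side and then rightwards along the bottom. Number the sinks rightwards along the top and then down the right side. Put $q_j=(n,0)$ if $s_j$ is at the bottom of column $n$, and $q_j=(0,m)$ if it is at the left of row $m$. Let $p_i\in\Omega$ be the vertex next to $t_i$, and let $\epsilon_i$ be $0$ if $t_i$ is at the top and $1$ if it is on the right. Define
\[
\varphi_{(x,y)}(z)=\prod_{n=1}^x\frac{\Delta}{1-a_nz}\prod_{m=1}^y\frac{\Delta}{1-b_m/z},\qquad
g_j(z)=\begin{cases}1/(z-a_n^{-1})&\text{if }q_j=(n,0),\\ b_m/(z-b_m)&\text{if }q_j=(0,m).\end{cases}
\]

\begin{corollary}\label{cor:rectangle}
For any boundary condition on the four sides that admits a configuration, $Z(\Omega)=\det(B_{i,j})_{1\le i,j\le k}$, where
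\begin{equation}\label{eq:rectangle}
B_{i,j}=\oint_{\CC_j}\frac{\dd z}{2\pi\ii}\,z^{i-j-\epsilon_i}\,g_j(z)\,\frac{\varphi_{p_i}(z)}{\varphi_{q_j}(z)} .
\end{equation}
Of the points $0$, $a_n^{-1}$ and $b_m$, the contour $\CC_j$ surrounds exactly the $a_n^{-1}$ if $s_j$ is at the bottom, and exactly the $b_m$ if $s_j$ is on the left.
\end{corollary}

Suppose that all paths run from bottom positions $y_j$ to top positions $x_i$. After the substitution \eqref{eq:dictionary} and multiplication by the gauge factor $\alpha^{-2M}\sqrt{u_{y_j}/u_{x_i}}$, the entries \eqref{eq:rectangle} are those of \cite[Theorem~2.1]{dGKWZ}.

\begin{proof}
Fix a configuration $C$ and extend its legs to rays. For $0\le x\le N$ and $0\le y\le M$, let $\eta(x,y)$ be the number of its paths passing north-west of $(x+\frac12,y+\frac12)$. Put $\psi_p=z^{\eta(p)}\varphi_p(z)$. For $p=(x,y)\in\Omega$ we claim that
\begin{equation}\label{eq:wave}
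\psi_p=c_p\times\begin{cases}
\psi_{(x,y-1)}+b_y\psi_{(x-1,y)}&\text{if $C$ leaves $p$ vertically},\\
a_x\psi_{(x,y-1)}+\psi_{(x-1,y)}&\text{if $C$ leaves $p$ horizontally},\\
\psi_{(x,y-1)}+\psi_{(x-1,y)}-\Delta\psi_{(x-1,y-1)}&\text{if $p$ is not on $C$}.
\end{cases}
\end{equation}
Write $a=a_x$ and $b=b_y$. After multiplication by $\Delta/\psi_p$, the three expressions in the brace become
\[
(1-\tfrac bz)+\tfrac bz(1-az),\qquad a(z-b)+(1-az),\qquad (1-\tfrac bz)+(1-az)-(1-\tfrac bz)(1-az).
\]
Each equals $1-ab$, which proves the claim.

The coefficients in \eqref{eq:wave} are the weights \eqref{eq:network}. Iterating gives $\psi_{p_i}=\sum_q\lambda_{i,q}\psi_q$, where $q$ runs over the points $(x,0)$ and $(0,y)$, the $\lambda_{i,q}$ do not depend on $z$, and $\lambda_{i,q_l}=Q_{i,l}$. Define
\[
\ell_j(\psi)=\oint_{\CC_j}\frac{\dd z}{2\pi\ii}\,z^{-j}g_j(z)\frac{\psi(z)}{\varphi_{q_j}(z)} .
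\]
Since $\eta(p_i)=i-\epsilon_i$, we have $B_{i,j}=\ell_j(\psi_{p_i})$.

Let $q_j=(n,0)$, so that $\eta(q_j)=j$ and $\ell_j(\psi_{q_j})=1$. The integrand of $\ell_j(\psi_q)$ has no pole inside $\CC_j$ unless $q=(x,0)$ with $x\ge n$. It is then a constant times $z^d/\prod_{n'=n}^x(1-a_{n'}z)$, where $d$ is the number of sources in columns $n+1,\dots,x$. If $d<x-n$, the integral vanishes on expanding the contour to infinity. If $d=x-n$, then $q$ is one of the $q_l$, with $l\ge j$.

Let $q_j=(0,m)$, so that $\eta(q_j)=j-1$ and again $\ell_j(\psi_{q_j})=1$. Now only $q=(0,y)$ with $y\ge m$ contributes. The integrand is a constant times $z^{y-m-d-1}/\prod_{m'=m}^y(z-b_{m'})$, where $d$ is the number of sources in rows $m+1,\dots,y$. The integral vanishes unless $d=y-m$, and then $q=q_l$ with $l\le j$.

Hence $B=QU$, where $U_{l,j}=\ell_j(\psi_{q_l})$ is block diagonal with two unitriangular blocks. So $\det B=\det Q=Z(\Omega)$.
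\end{proof}

\subsection{The torus}

Let $\mathbb T=(\Zbb/N\Zbb)\times(\Zbb/M\Zbb)$ with $M,N\ge3$. Configurations are now sets of disjoint directed loops. Consider a non-empty sector in which they wind $k$ times vertically and $l$ times horizontally in total, and let $Z_{k,l}$ be its partition function. Each of its configurations has $\nu=MN-kM-lN$ empty vertices. We assume that $k,l,\nu>0$.

For each vertex $p$, choose a configuration $C$ in the sector that avoids $p$, for instance by translating a fixed one. The domain $\mathbb T\setminus\{p\}$, with no sources or sinks, is regular. Let $A_p$ be the weighted adjacency matrix of $(\mathbb T\setminus\{p\})_C$, with an extra factor $\theta_1$ on edges from row $M$ to row $1$, and $\theta_2$ on edges from column $N$ to column $1$.

\begin{proposition}\label{prop:torus}
We have
\[
Z_{k,l}=\frac{(-1)^{\gcd(k,l)}}{\nu}\sum_{p\in\mathbb T}\,[\theta_1^k\theta_2^l]\det(I-A_p).
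\]
For homogeneous weights all $MN$ terms are equal.
\end{proposition}

\begin{proof}
The determinant sums over families of disjoint loops, with a sign $-1$ for each loop. Directed loops are not contractible, and disjoint ones have the same primitive winding vector. So a family $D$ with winding numbers $(k,l)$ has $\gcd(k,l)$ loops. Since $D-C$ is null-homologous, $D$ has a height function. We normalise it to vanish on the face containing $p$, which is the only face that is not a tile.

The arguments of Section~\ref{se:proof}, without signs as in Remark~\ref{rem:sign}, now apply once we know that the two walks in Lemma~\ref{lem:walk} stop. The first walk does not cross $C$, so its lift to the plane stays between two lifted loops. There $kMx-lNy$ is bounded, whereas it increases at each step to the right or downwards. If the second walk did not stop, then $C$ would occupy a whole closed antidiagonal. Every edge leads from one antidiagonal to the next, so $C$ would occupy all of them, contradicting $\nu>0$.

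Thus $(-1)^{\gcd(k,l)}$ times the term indexed by $p$ is the total weight of the configurations in the sector that avoid $p$. Summing over $p$ counts each configuration $\nu$ times. The last claim follows from translation invariance.
\end{proof}

\appendix
\section{Complexity of the partition function}\label{se:complexity}

The complexity of the six vertex model on general planar graphs was classified by Cai, Fu and Shao \cite{CFS}. Theorem~\ref{thm:complexity} concerns subgraphs of $\Zbb^2$ with their fixed orientation, so we give a direct proof. It uses Valiant's ideas of polynomial interpolation and of matchgates \cite{Val79,Val02}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(i)]
Refine $\Omega$ if necessary, and let $n$ be its size. A maximum flow computation finds a configuration $C$ or shows that there is none. By \eqref{eq:height} and \eqref{eq:vertex}, configurations correspond to integer functions on the faces of $\Omega$ that satisfy a system of bounds on differences. Prescribing the heights of the holes adds further bounds of this form, and such systems are solved by a shortest path computation. There are $n^{O(g)}$ possible vectors of hole heights, so we can list one configuration from each class. For each of them $\DD_C$ is a Laurent polynomial in at most $g$ variables with exponents $O(n)$. Its constant term is found by interpolation from $n^{O(g)}$ determinants, whose entries are path sums in an acyclic graph.
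\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(ii)]
We reduce from counting the independent sets of a graph $H$, which is $\#$P-complete \cite{PB}. All configurations on a domain visit the same number of vertices. Up to a known factor, we may therefore give turns weight $1$ and straight vertices weight $1/r$. Put $\rho=r^{-2}\ne1$.

Call $x-y$ the level and $x+y$ the time of a vertex. Let \emph{wire} $i$ be the zigzag path on levels $2i$ and $2i+1$, from time $0$ to a large even time. Paths enter and leave at the ends of the wires through vertical legs, which contributes a constant factor. The occupation of the wires at a given time is a basis vector in a tensor power of $\mathbb C^2$. For a $2\times2$ matrix $A$, let $\Lambda(A)=1\oplus A\oplus\det A$ act on the states of wires $i,i+1$ with $0$, $1$ and $2$ paths. Then $\Lambda(AA')=\Lambda(A)\Lambda(A')$.

We use three local modifications, placed at well separated times.
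\begin{itemize}
\item Mark a vertex of one wire and give it an extra weight $s\in\mathbb Q\setminus\{0\}$. This acts as $\Lambda(\mathrm{diag}(s,1))$ or $\Lambda(\mathrm{diag}(1,s))$.
\item Add one horizontal or vertical edge between levels $2i+1$ and $2i+2$. A path using it has two straight vertices, and it cannot be used if both wires are occupied. This acts as $\Lambda(A)$, with $A$ lower or upper unitriangular and off-diagonal entry $\rho$.
\item Reroute wire $i+1$ once through level $2i+1$ instead of $2i+3$, so that the wires share a vertex. This acts as $1\oplus J\oplus0$, where $J=\left(\begin{smallmatrix}1&\rho\\ \rho&\rho\end{smallmatrix}\right)$.
\end{itemize}
Products of the first two kinds give $\Lambda(A)$ for every $A\in GL_2(\mathbb Q)$. As $\det J=\rho(1-\rho)\ne0$, we can follow the third by $\Lambda(J^{-1})$. The result is $1\oplus I\oplus0$, which forbids two neighbouring wires to be both occupied. Next, $\Lambda\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges two neighbouring wires up to signs. These signs cancel when a diagonal operator is conjugated. So we can forbid any two given wires to be both occupied.

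For each vertex $v=1,2,\dots$ of $H$ take wires $2v-1$ and $2v$, with a source and a sink on wire $2v-1$. First let the path move to wire $2v$ with weight $1$. Then, for each edge $vv'$ of $H$, forbid wires $2v$ and $2v'$ to be both occupied. Finally let the path return to wire $2v-1$ with weight $1$. The total weight is the number of independent sets of $H$. The construction has polynomial size, and its marks take values in a set $\{s_1,\dots,s_d\}$ that depends only on $r$.

It remains to remove the marks; say there are $\mu$ of them. Return to the weights $r$ for a turn and $1$ for a straight vertex. Dilating the domain by the factor $3\mu+3$ then changes no weight. Near each marked vertex, which has degree two, replace the single turn by a staircase with $2m+1$ turns, where $0\le m\le\mu$. The staircase fits in an $m\times m$ box at that vertex, so it meets nothing else, and it simulates a mark of weight $r^{2m}$. The marked partition function is a polynomial of degree at most $\mu$ in $s_1,\dots,s_d$. Homogeneous partition functions thus give its values on the grid $\{1,r^2,\dots,r^{2\mu}\}^d$. Since $r\ne1$, these $(\mu+1)^d$ values determine it.
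\end{proof}

\begin{remark}
The dilated domains in this proof are induced subgraphs of $\Zbb^2$, and their legs can be prolonged to the bottom and top of a surrounding rectangle. So the problem is also $\#$P-hard in the geometry of \cite{dGKWZ}, if $a_x=b_y=r$ and the factors $c_p\in\{0,1\}$ are chosen freely. Thus the relation $c_p(1-a_xb_y)=\Delta$ cannot simply be dropped from Theorem~\ref{thm:main} either.
\end{remark}

\end{document}
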